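\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\tran}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Covariance loss by deterministic rounding]{Covariance loss and Szemer\'edi regularity\\ by deterministic rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that rounding the principal coordinates of a random vector to a grid gives a short deterministic proof of the regularity theorem of Boedihardjo, Strohmer and Vershynin, with the constant $\pi^2$ lowered to $12/5$. The theorem implies the optimal rate for the covariance loss and a weak Szemer\'edi regularity lemma for positive semidefinite matrices.
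\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a random vector in the Euclidean unit ball of $\R^d$. Partition the sample space into $k$ parts, let $\FF$ be the $\sigma$-algebra they generate, and put $Y=\E[X|\FF]$. The vectors $X$ and $Y$ have the same mean, while their covariance matrices differ by
\begin{equation}\label{eq:loss}
\E XX^\tran-\E YY^\tran=\E(X-Y)(X-Y)^\tran\succeq 0.
\end{equation}
How small can a good partition make this \emph{covariance loss}, regardless of the dimension?

Boedihardjo, Strohmer and Vershynin \cite{BSV1} raised this question and bounded the Frobenius norm of the loss by $C\sqrt{\log\log k/\log k}$. Jain, Sah and Sawhney \cite{JSS} obtained the optimal rate $C/\sqrt{\log k}$. Boedihardjo, Strohmer and Vershynin then found a stronger statement with a much shorter proof \cite[Theorem~3.1]{BSV2}: for every $r\in\N$, some partition into at most $2^r$ parts satisfies
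\begin{equation}\label{eq:bsv}
\E\big(\ip{X}{X'}-\ip{Y}{Y'}\big)^2\le\frac{\pi^2}{r},
\end{equation}
where $(X',Y')$ is an independent copy of $(X,Y)$. They also remarked that $\pi^2$ can be replaced by any number larger than $\pi^2/4$. For Gram matrices, \eqref{eq:bsv} is a weak regularity lemma in the spirit of Frieze and Kannan \cite{FK}, with the Frobenius norm in place of the cut norm.

The proof in \cite{BSV2}, the simplest we know of, cuts the sphere by Gaussian hyperplanes, recovers inner products through Grothendieck's identity, and selects good hyperplanes by averaging. It then passes from the sphere to the ball by a random lifting to a higher dimension. In this paper we prove \eqref{eq:bsv} without any of these steps, and with the constant $12/5<\pi^2/4$. The point is that in an eigenbasis of $\E XX^\tran$, the off-diagonal contributions to \eqref{eq:bsv} are nonpositive and can be discarded. What remains concerns one coordinate at a time, and ordinary rounding takes care of it.

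\medskip
We first reduce the problem to single coordinates (Proposition~\ref{prop:diag}) and then round them (Theorem~\ref{thm:main}). These two short arguments make up the entire proof, and they need nothing deeper than the diagonalization of a symmetric matrix. For completeness, we also recover the subgaussian variant from \cite{BSV2} by a separate, classical argument (Theorem~\ref{thm:subg}). We end with the consequences for covariance loss and regularity (Corollaries~\ref{cor:loss} and~\ref{cor:wsr}) and a comparison with earlier work.

\subsection{Notation}
The coordinates of $X$ are $X_1,\dots,X_d$, and $\norm{\cdot}_2$ is the Euclidean norm. For matrices, $\ip{A}{B}=\sum_{i,j}A_{ij}B_{ij}$ and $\norm{A}_F^2=\ip{A}{A}$. The subgaussian norm $\norm{\xi}_{\psi_2}$ of a random variable $\xi$ is the infimum of all $t>0$ with $\E\exp(\xi^2/t^2)\le2$. Throughout, $Y=\E[X|\FF]$, and $(X',Y')$ is an independent copy of $(X,Y)$.

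\section{The covariance increment}

The quantity to be bounded, called the covariance increment in \cite{BSV2}, is
$$
\Delta=\E\big(\ip{X}{X'}-\ip{Y}{Y'}\big)^2 .
$$
It does not depend on the choice of orthonormal coordinates, so we may take $\E XX^\tran$ to be diagonal.

\begin{proposition}[Reduction to single coordinates]\label{prop:diag}
Suppose that $\E XX^\tran$ is diagonal. Let $\lambda_i=\E X_i^2$ and $v_i=\E(X_i-Y_i)^2$. Then
$$
\Delta\le\sum_{i=1}^d\lambda_i\min(\lambda_i,\,2v_i).
$$
\end{proposition}

\begin{proof}
Since $Y_j$ is $\FF$-measurable, we have $\E X_iY_j=\E Y_iY_j$ for all $i,j$. Expanding the square of $\sum_i(X_iX_i'-Y_iY_i')$ and using independence, we get
\begin{equation}\label{eq:expand}
\begin{aligned}
\Delta&=\sum_{i,j}\big[(\E X_iX_j)^2-2(\E X_iY_j)^2+(\E Y_iY_j)^2\big]\\
&=\sum_{i,j}\big[(\E X_iX_j)^2-(\E Y_iY_j)^2\big].
\end{aligned}
\end{equation}
The terms with $i\ne j$ are nonpositive, because $\E X_iX_j=0$. Since $\E Y_i^2=\lambda_i-v_i$, the term with $j=i$ equals $\lambda_i^2-(\lambda_i-v_i)^2$, which is at most $\lambda_i^2$ and at most $2\lambda_iv_i$.
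\end{proof}

\section{Bounding the covariance increment}

\begin{theorem}\label{thm:main}
Let $r\in\N$, and let $X$ be a random vector in $\R^d$ with $\norm{X}_2\le1$ almost surely. Then there is a $\sigma$-algebra $\FF$, generated by a partition of the sample space into at most $2^r$ parts, for which $Y=\E[X|\FF]$ obeys
$$
\E\big(\ip{X}{X'}-\ip{Y}{Y'}\big)^2\le\frac{12}{5r}.
$$
\end{theorem}

\begin{proof}
We may assume that $\norm{X}_2\le1$ everywhere and that $\E XX^\tran$ is diagonal. Its diagonal entries satisfy $\sum_i\lambda_i=\E\norm{X}_2^2\le1$. Put $\eps=12/(5r)$ and $I=\{i:\lambda_i>\eps\}$, so that $|I|\le1/\eps$. For each $i\in I$, record the sign of $X_i$ (counting $0$ as positive) and the integer
$$
k_i=\big\lfloor |X_i|/\sqrt{2\eps}\big\rfloor .
$$
Partition the sample space according to this record.

\medskip
\emph{Step 1: the error.}
If $i\in I$, the record confines $X_i$ to an interval of length $\sqrt{2\eps}$. In mean square, the conditional expectation $Y_i$ approximates $X_i$ at least as well as the midpoint of this interval does, so $2v_i\le\eps$. If $i\notin I$, then $\lambda_i\le\eps$. Hence Proposition~\ref{prop:diag} gives $\Delta\le\eps\sum_i\lambda_i\le\eps$.

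\medskip
\emph{Step 2: the number of parts.}
Write the record as a word in the three symbols $\bullet,+,-$: for each $i\in I$ in turn, write $k_i$ dots and then the sign of $X_i$. Since $k_i\le k_i^2\le X_i^2/(2\eps)$, the length of the word is
$$
|I|+\sum_{i\in I}k_i\le\frac1\eps+\frac1{2\eps}=\frac{5r}{8}.
$$
Append dots to make the length exactly $\lfloor 5r/8\rfloor$. The word still determines the record, so there are at most $3^{5r/8}$ parts. This is less than $2^r$, because $3^5<2^8$.
\end{proof}

\begin{remark}
With $\eps=3/(2\log_3k)$, the same proof gives $\Delta\le 3/(2\log_3 k)$ using at most $k$ parts, for every integer $k\ge2$.
\end{remark}

\section{Subgaussian error}

In \cite[Theorem~4.1]{BSV2}, the bound \eqref{eq:bsv} is extended to the subgaussian norm with an unspecified constant. This extension can also be proved without Grothendieck's identity or lifting, though with a different partition. Step~1 below is Talagrand's proof \cite[Section~3.3]{LT} of the dual Sudakov inequality of Pajor and Tomczak-Jaegermann \cite{PT}. Alon and Klartag \cite[Section~6.1]{AK} use the same device to compress inner products. Nothing else in the paper depends on this section.

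\begin{theorem}\label{thm:subg}
Under the hypotheses of Theorem~\ref{thm:main}, some partition into at most $2^r$ parts gives
$$
\norm{\ip{X}{X'}-\ip{Y}{Y'}}_{\psi_2}\le\frac{32}{\sqrt r}.
$$
\end{theorem}

\begin{proof}
\emph{Step 1: covering the ball.}
Let $\gamma$ be the standard Gaussian measure on $\R^d$, and consider the closed, convex, symmetric set
$$
K=\{z\in\R^d:\ \E\exp(\ip{z}{X}^2/4)\le2\}.
$$
For $\norm{x}_2\le1$ we have $\int\exp(\ip{z}{x}^2/4)\,d\gamma(z)\le\sqrt2$. By Fubini's theorem and Markov's inequality, applied to the nonnegative function $z\mapsto\E\exp(\ip{z}{X}^2/4)-1$, we obtain $\gamma(K)\ge2-\sqrt2$. Put $t=\sqrt r/2$. For $\norm{x}_2\le1$, the symmetry of $K$ gives
$$
\gamma(tx+K)=e^{-t^2\norm{x}_2^2/2}\int_K\cosh\ip{tx}{z}\,d\gamma(z)\ge(2-\sqrt2)\,e^{-r/8}\ge2^{-r}.
$$
So a largest family $x_1,\dots,x_N$ in the unit ball for which the sets $tx_j+K$ are disjoint has $N\le2^r$. By maximality, the sets $C_j=x_j+(2/t)K$ cover the ball.

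\medskip
\emph{Step 2: the error.}
Partition the sample space according to the least $j$ with $X\in C_j$. By convexity, $Y$ lies in the same set $C_j$, so $X-Y\in(4/t)K=(8/\sqrt r)K$ almost surely. Integrating first over $X'$, we conclude that
$$
\norm{\ip{X-Y}{X'}}_{\psi_2}\le16/\sqrt r .
$$
By symmetry, this bound holds for $\ip{X}{X'-Y'}$. By Jensen's inequality, it also holds for $\ip{Y}{X'-Y'}$, which is the conditional expectation of $\ip{X}{X'-Y'}$ given $(\FF,X',Y')$. It remains to apply the triangle inequality to
\[
\ip{X}{X'}-\ip{Y}{Y'}=\ip{X-Y}{X'}+\ip{Y}{X'-Y'}.\qedhere
\]
\end{proof}

\section{Implications}

The next two corollaries are deduced as in \cite{BSV2}, where they appear with $\pi$ in place of $\sqrt{12/5}<1.55$.

\subsection{Covariance loss}

\begin{corollary}[Covariance loss]\label{cor:loss}
The partition of Theorem~\ref{thm:main} satisfies
$$
\norm{\E XX^\tran-\E YY^\tran}_F\le\sqrt{\frac{12}{5r}}.
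$$
\end{corollary}

\begin{proof}
Let $A=\E XX^\tran$ and $B=\E YY^\tran$. By \eqref{eq:loss}, both $A-B$ and $B$ are positive semidefinite, so $\ip{A-B}{B}\ge0$. Thus \eqref{eq:expand} gives
\[
\Delta=\norm{A}_F^2-\norm{B}_F^2=\norm{A-B}_F^2+2\ip{A-B}{B}\ge\norm{A-B}_F^2.\qedhere
\]
\end{proof}

\begin{remark}[Optimality]
By \cite[Proposition~3.14]{BSV1}, the rate $1/\sqrt r$ in Corollary~\ref{cor:loss} cannot be improved, and hence neither can the rate $1/r$ in Theorem~\ref{thm:main}. We do not claim that the constant $12/5$ is sharp.
\end{remark}

\subsection{Weak Szemer\'edi regularity}

\begin{corollary}[Weak regularity]\label{cor:wsr}
Let $r\in\N$, and let $A$ be a positive semidefinite $n\times n$ matrix whose diagonal entries are at most $1$. Then $\{1,\dots,n\}$ has a partition into at most $2^r$ sets $I_a$ such that the matrix $B$ obtained by averaging $A$ over each block $I_a\times I_b$ satisfies
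$$
\frac1n\norm{A-B}_F\le\sqrt{\frac{12}{5r}}.
$$
\end{corollary}

\begin{proof}
Write $A_{ij}=\ip{x_i}{x_j}$ with $\norm{x_i}_2\le1$, and apply Theorem~\ref{thm:main} to $X(i)=x_i$ on the uniform probability space $\{1,\dots,n\}$. By bilinearity, $B_{ij}=\ip{Y(i)}{Y(j)}$, and so $\Delta=n^{-2}\norm{A-B}_F^2$.
\end{proof}

\begin{remark}[Kernels]
The proof of Theorem~\ref{thm:main} works unchanged in a separable Hilbert space, where $\E X\otimes X$ has finite trace and therefore has an orthonormal eigenbasis. So Corollary~\ref{cor:wsr} extends, with the error measured in $L^2$, to kernels $\ip{\Phi(s)}{\Phi(t)}$, where $\Phi$ is a measurable map from a probability space into the unit ball of such a space.
\end{remark}

\subsection{Comparison with earlier work}

The idea of keeping about $\log k$ principal components comes from \cite{BSV1}, where the projected vector is then rounded to a Euclidean net. The construction closest to ours is that of Jain, Sah and Sawhney \cite{JSS}. They cut the principal subspace into cubes of side of order $1/\sqrt{\log k}$, separate heavy points and light cubes, and subdivide the remaining cubes by randomized rounding. They also give a short argument for Boolean data, based on the pinning lemma. Both papers bound the covariance loss rather than the larger quantity $\sqrt\Delta$.

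Identity \eqref{eq:expand} is \cite[Proposition~2.3]{BSV2}. What we add is the observation that its off-diagonal terms can be dropped in the eigenbasis, so that cubes aligned with the eigenvectors need no subdivision at all. The alignment matters. If $X=\pm(1,\dots,1)/\sqrt d$ with a fair random sign and $\FF$ is trivial, then $\lambda_i=v_i=1/d$ in the standard basis, and yet $\Delta=1$.

The rounding itself is classical. Quantizing principal coordinates separately is known as transform coding \cite{HS}; see \cite{OP} for its use in approximating matrix products. Counting the grid points in a ball by encoding their signs and magnitudes is also standard, see e.g.\ \cite[Section~4]{AK}.

\end{document}
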